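# STABLE ORBITING BOUND STATES OF IDENTICAL TWO- AND THREE-DIMENSIONAL SOLITONS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The potential of interaction between far separated 2D and 3D solitons is extended to an effective Hamiltonian accurate to any order in their overlap. For fundamental solitons of the conservative cubic-quintic model, it is proved that this Hamiltonian governs the full wave equation over any prescribed power of the inverse overlap time. It is then proved that two *identical* solitons form bound states (BS's), including orbiting ones, which are stable over these times, although the phase-locked BS's are unstable. The bond is maintained by large librations of the phase difference around $\pi$. It exists at any sufficiently large distance, provided that the solitons are close enough to the Vakhitov–Kolokolov stability threshold. For solitons launched at rest, the binding window comprises nonzero phase shifts up to $\approx 69^\circ$.

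PACS numbers: 42.65.Tg; 05.45.Yv; 45.20.Jj

## 1. INTRODUCTION

Distant solitons interact through their exponentially small tails [1]. For two- and three-dimensional (2D and 3D) solitons, the corresponding potential was found by Malomed [2]. He restricted it to the lowest order, as higher orders involve deformation of the solitons, and concluded that an orbiting bound state (BS) of two solitons is always unstable. Stable spiraling was later obtained in *two-component* models [3]. In conservative single-component media, metastable ring clusters were found numerically [4]. Simulated pairs of identical 3D solitons merged or separated, and a trap was needed to make a rotating molecule [5].

In 1D, BS's of nearly integrable models were studied in [6]. The equations for the separation and phase of two weakly interacting solitons were derived for a general nonlinearity by Zhu and Yang [7], who used them to explain fractal scattering. Similar Josephson-type equations describe quantum droplets [8]. Rigorous results include the motion of a symmetric 1D pair over the interaction time multiplied by a logarithm [9], and special solutions whose solitons separate logarithmically in time [10].

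The present work has two objectives. The first is to include the deformation to all orders, with rigorous control of the emitted radiation. The second is to show that the resulting interaction stably binds two identical solitons in free space. The model is the conservative one of Ref. [2],

$$iv_t+\tfrac12\nabla^2v+F(v)=0,\qquad F(v)=|v|^2v-\alpha|v|^4v,\qquad \alpha>0,\tag{1}$$

in dimension $D=2$ or $3$. Initial data are taken in $H^2$; the solutions are then global (see [11] for $D=3$).

Several known tools are employed: symplectic decomposition of the field [9,12], iterative construction of slow manifolds [13], the superadiabatic iteration [14], and Arnold's idea of preserving an adiabatic invariant by means of invariant tori [15].

Section 2 collects the properties of the solitons. The effective Hamiltonian is derived in section 3 (Result I), and the BS's are constructed in section 4 (Result II). Section 5 discusses the scope of the results.

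## 2. TWO- AND THREE-DIMENSIONAL SOLITONS

### 2.1 The Fundamental Solitons

A fundamental soliton is $v=e^{-i\omega t}Q(r)$, with $Q>0$ and norm $N=\int Q^2d\mathbf x$. Define

$$\kappa=\sqrt{-2\omega},\qquad \mu=-\frac{dN}{d\omega},\qquad \sigma=\frac{d\ln N}{d\ln\kappa}=\frac{\kappa^2\mu}{N}.\tag{2}$$

The following facts are proved in [16].

- The soliton exists and is unique for $-3/(16\alpha)<\omega<0$, and $\alpha Q^2<1$.
- It is nondegenerate: the kernel of the linearized stationary equation is spanned by $\nabla Q$ and $iQ$. The function $N(\omega)$ is analytic.
- As $\omega\to0$, the rescaled $Q$ tends to the soliton of the cubic equation. In this limit $N$ and $\mu$ tend to positive constants for $D=2$, while $\mu<0$ for $D=3$. Near the other end of the interval, $\mu>0$.

Hence *every small positive $\sigma$ occurs*: near $\omega=0$ in 2D, and next to a minimum of $N(\omega)$ in 3D. Below, $\omega$ is fixed and satisfies the Vakhitov–Kolokolov condition $\mu>0$. The function $Q$ and its derivatives in $\mathbf x$ and $\omega$ decay as $e^{-\kappa r}$ times powers of $r$.

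Let $\langle a,b\rangle=\mathrm{Re}\int ab^*d\mathbf x$, and let $\|\cdot\|_l$ be the norm of $H^l$. Operators are real-linear, $\top$ denotes the transpose, and $J=-i$. For $u=e^{i\omega t}v$, Eq. (1) reads $iu_t=H'(u)$, where

$$H=\int\left(\tfrac12|\nabla u|^2-\tfrac12|u|^4+\tfrac\alpha3|u|^6-\omega|u|^2\right)d\mathbf x,$$

$H'(u)=B_\infty u-F(u)$, $B_\infty=-\frac12\nabla^2-\omega$, and $dH=2\langle H',du\rangle$.

### 2.2 Configurations of Several Solitons

A set of $M$ solitons is described by $z=(\mathbf X_j,\phi_j;\mathbf P_j,n_j)$, through

$$U_0(z)=\sum_j u_j,\qquad u_j=e^{-i\phi_j+i\mathbf P_j\cdot(\mathbf x-\mathbf X_j)/N_j}\,Q_j(\mathbf x-\mathbf X_j),\tag{3}$$

where $Q_j$ has the norm $N_j=N+n_j$. Free solitons move along the Hamiltonian vector field $Z_0$ of

$$h_0=\sum_jH(u_j)=\text{const}+\sum_j\left[\frac{\mathbf P_j^2}{2N_j}-\frac{n_j^2}{2\mu}+O(n_j^3)\right],\tag{4}$$

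with canonical pairs $(\mathbf X_j,\mathbf P_j)$ and $(\phi_j,n_j)$. The phase has a negative mass, as stressed in [2].

Let $\rho$ be a large reference distance, and put $\delta^2=f(\rho)$, where $f(r)\sim r^{-(D-1)/2}e^{-\kappa r}$ is given by Eq. (9) below. The parameters range over the domain

$$\mathcal Z:\qquad r_{jl}=|\mathbf X_j-\mathbf X_l|\ge\rho-C_0,\qquad |\mathbf P_j|,|n_j|\le C_0\rho\delta,$$

with an arbitrary fixed $C_0$. Constructions are carried out in a slightly larger domain.

The notation $a\lesssim b$ means $a\le C\rho^Cb$, with $C$ independent of $\rho$. Thus it ignores powers of $\ln\delta$. A function of $z$ is $\mathcal O(\delta^n)$ if it is $\lesssim\delta^n$ together with all its derivatives with respect to $\mathbf X,\phi,\mathbf P/\delta,n/\delta$. For fields and operators this is understood in every $H^l$, unless stated otherwise.

For $U=U_0$, or any $U=U_0+\mathcal O(\delta^2)$, the matrix $\Omega_{\beta\beta'}=\langle\partial_{\beta'}U,i\partial_\beta U\rangle$ has a bounded inverse, where $\partial_\beta=\partial/\partial z_\beta$. Let $\Pi$ be the projector along the vectors $\partial_\beta U$ onto the subspace $\langle w,i\partial_\beta U\rangle=0$. It obeys $\Pi J=J\Pi^\top$. With $L=B_\infty-F'(U)$,

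$$\langle Lw,w\rangle\ge c\|w\|_1^2\qquad\text{if }\Pi w=w.\tag{5}$$

For one soliton this is Weinstein's inequality [12,17]. It requires nondegeneracy, $\mu>0$, and a single negative eigenvalue of $L$. The last condition holds in the cubic limit and cannot change along a nondegenerate branch. A partition of unity with gradients $O(1/\rho)$ extends (5) to distant solitons, as in [17], and the inequality survives small changes of $L$ and $\Pi$.

Consequently, the operator

$$B=\Pi^\top L\Pi+(1-\Pi)^\top(1-\Pi)=B_\infty+\mathcal O(1)\tag{6}$$

is coercive on all of $H^1$, and $B^{-1}=\mathcal O(1)$.

## 3. THE INTERACTION POTENTIAL

### 3.1 The Lowest Order

This step applies to solitons $V_1,V_2$ of any spin with a common frequency. It uses the familiar representation of a tail as the field of a source (cf. [18]). Namely, $V_j=2Y*F(V_j)$, where $Y=K_0(\kappa r)/2\pi$ in 2D and $Y=e^{-\kappa r}/4\pi r$ in 3D.

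Insert $V_1(\mathbf x)+e^{i\psi}V_2(\mathbf x-R\mathbf n)$, with $|\mathbf n|=1$, into $H$. The terms linear in $V_2$ cancel, because $H'(V_1)=0$. The terms linear in $V_1$ that remain give

$$\mathcal U=-4\,\mathrm{Re}\left[e^{-i\psi}(Y*\varrho)(R\mathbf n)\right],\qquad \varrho(\mathbf y)=\int F(V_1(\mathbf x))F^*(V_2(\mathbf x-\mathbf y))\,d\mathbf x.\tag{7}$$

Every other interaction term contains two disjoint products of different solitons, so it is $O(R^Ce^{-2\kappa R})$. The same argument applies to $M$ solitons.

The source $\varrho$ decays as $e^{-3\kappa r}$, up to powers of $r$, and

$$4\int\varrho\, e^{\kappa\mathbf n\cdot\mathbf y}d\mathbf y=A_1(\mathbf n)A_2^*(-\mathbf n),\qquad A_j(\mathbf n)=2\int F(V_j)e^{\kappa\mathbf n\cdot\mathbf x}d\mathbf x .$$

For 2D vortices with arbitrary charges $s_1,s_2$, the function $\varrho$ is a single angular harmonic. The addition theorem for $K_0$ then yields

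$$\mathcal U=-\frac1{2\pi}K_{s_1-s_2}(\kappa R)\,\mathrm{Re}\left[e^{-i\psi}A_1(\mathbf n)A_2^*(-\mathbf n)\right]+O(R^Ce^{-3\kappa R}).\tag{8}$$

For arbitrarily oriented spinning 3D solitons, expanding $Y$ in (7) gives the same expression with $Y(R)$ in place of $K_{s_1-s_2}/2\pi$, and with the error $O(Y/R)$.

For fundamental solitons $\varrho$ is radial, and the error is exponentially small in both dimensions:

$$\mathcal U=-f(R)\cos\psi+O(R^Ce^{-3\kappa R}),\qquad f=A^2Y.\tag{9}$$

Here $A>0$, since $F(Q)>0$. The leading term of (9) at large $R$ is the potential of Ref. [2]. Only fundamental solitons are considered from now on.

All $z$-derivatives of the overlap integrals are $\lesssim\delta^2$. Setting $\mathbf P=n=0$ in them therefore costs $\mathcal O(\delta^3)$, so that

$$H(U_0)=h_0-\sum_{j<l}f(r_{jl})\cos(\phi_j-\phi_l)+\mathcal O(\delta^3).\tag{10}$$

### 3.2 Deformation of the Solitons

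For any integer $k$, a field $U(z)=U_0+\mathcal O(\delta^2)$ and a vector field $Z=Z_0+\mathcal O(\delta^2)$ will be constructed such that

$$E\equiv H'(U)-i\mathcal DU=\mathcal O(\delta^k),\qquad \mathcal D\equiv Z\cdot\partial_z.\tag{11}$$

The coordinate components of $Z$ are $\mathcal O(\delta)$, and its momentum components are $\mathcal O(\delta^2)$. Hence $\mathcal D$ maps $\mathcal O(\delta^n)$ into $\mathcal O(\delta^{n+1})$.

For $(U_0,Z_0)$ one has $E=\sum F(u_j)-F(U_0)=\mathcal O(\delta^2)$. Suppose that $(U,Z)$ gives $E=\mathcal O(\delta^n)$, with $n\ge2$. Let $L_0,\Pi_0,B_0$ refer to $U_0$, and put $w=-B_0^{-1}\Pi_0^\top E$.

Applying $(1-\Pi_0)^\top$ to $B_0w=-\Pi_0^\top E$ shows that $\Pi_0w=w$. It follows that $\Pi_0^\top(L_0w+E)=0$, that is,

$$L_0w+E=iZ_1\cdot\partial_zU_0$$

for some $Z_1$. Both $w$ and $Z_1$ are $\mathcal O(\delta^n)$. The pair $(U+w,Z+Z_1)$ has the error

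$$-\left[F(U+w)-F(U)-F'(U_0)w\right]-iZ_1\cdot\partial_z(U-U_0)-i(Z+Z_1)\cdot\partial_zw=\mathcal O(\delta^{n+1}).$$

This proves (11) by induction. Each step respects translations, rotations and the common phase shift. The first and second unscaled derivatives of $U$ are $\lesssim1$.

### 3.3 The Radiation

By the implicit function theorem, a solution close to the family $U$ can be written as $u=U(z(t))+\varepsilon$, with $\Pi\varepsilon=\varepsilon$. Put $\eta=\dot z-Z$. As long as $\|\varepsilon\|_1\le\delta$,

$$i\varepsilon_t=L\varepsilon+E+\mathcal N-i\eta\cdot\partial_zU,\qquad \|\mathcal N\|_{-1}\lesssim\|\varepsilon\|_1^2,\tag{12}$$

where $\mathcal N$ collects the terms nonlinear in $\varepsilon$. Differentiate $\langle\varepsilon,i\partial_\beta U\rangle=0$ in $t$, and eliminate $L\partial_\beta U$ using the $z_\beta$-derivative of (11). The result is

$$\sum_{\beta'}\left(\Omega_{\beta\beta'}-\langle\varepsilon,i\partial_\beta\partial_{\beta'}U\rangle\right)\eta_{\beta'}=-\langle E+\mathcal N,\partial_\beta U\rangle-\langle\varepsilon,\partial_\beta E\rangle .$$

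The quadratic part of $\mathcal N$ has bounded coefficients, and the higher powers are controlled by the Sobolev inequality. Thus

$$|\eta|\lesssim\delta^{k-1}+\|\varepsilon\|_0^2+\|\varepsilon\|_1^3.\tag{13}$$

Next, apply $\Pi$ to the equation for $\varepsilon_t$ and use $\dot\Pi\varepsilon=[\dot\Pi,\Pi]\varepsilon$. This gives

$$\varepsilon_t=J\tilde B\varepsilon+\mathcal R,\qquad \tilde B=B+i[\mathcal D\Pi,\Pi],\qquad \|\mathcal R\|_{-1}\lesssim\delta^{k-1}+\|\varepsilon\|_1^2.\tag{14}$$

The added term in $\tilde B$ is symmetric and $\mathcal O(\delta)$, so $\tilde B$ is coercive.

The usual energy estimate for (14) works only up to times of order $1/\delta$, times a logarithm. Longer times are reached by means of the *number of quasiparticles*, which is an adiabatic invariant. In its construction, operator bounds refer to $H^{-1}$, $L^2$ and $H^1$.

Let $\mathsf B=B_\infty+\mathcal O(1)$ be symmetric and coercive. Then $\mathsf A=J\mathsf B$ is skew-adjoint and invertible on $H^1$ with the scalar product $\langle\mathsf B\cdot,\cdot\rangle$. Hence $\|(\zeta-\mathsf A)^{-1}\|\lesssim(1+|\zeta|)^{-1}$ on $H^1$ for real $\zeta$. The same bound holds on $H^{-1}$ by duality and on $L^2$ by interpolation. Define

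$$\mathcal J=\mathsf A|\mathsf A|^{-1}=\frac1\pi\,\mathrm{p.v.}\!\int_{-\infty}^{\infty}(\zeta-\mathsf A)^{-1}d\zeta,\qquad G[\mathsf B]=J^{-1}\mathcal J=\mathsf B|\mathsf A|^{-1}.\tag{15}$$

The operator $\mathcal J$ commutes with $\mathsf A$, and $\mathcal J^2=-1$. The operator $G$ is symmetric and positive, and $G[B_\infty]=1$.

By the resolvent identity, the difference of two integrals (15) converges absolutely. Therefore $G=\mathcal O(1)$, and changing $\mathsf B$ by $\mathcal O(\delta^n)$ changes $G$ by $\mathcal O(\delta^n)$. Since $G^{-1}=-JGJ$, one also has $\|\varepsilon\|_0^2\lesssim\langle G\varepsilon,\varepsilon\rangle$.

Put $T[\mathsf B]=\frac12GJ\,\mathcal DG=\mathcal O(\delta)$. Differentiating $GJG=J$ shows that $T$ is symmetric. Differentiating $\mathcal J^2=-1$ gives $\mathcal D\mathcal J=[J(\mathsf B+T),\mathcal J]$, or equivalently

$$\mathcal DG+\left(J(\mathsf B+T)\right)^\top G+GJ(\mathsf B+T)=0.\tag{16}$$

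Now iterate, as in [14]: $T_{-1}=0$, $\mathsf B_n=\tilde B-T_{n-1}$, $T_n=T[\mathsf B_n]$. Because $T$ contains one factor $\mathcal D$, induction gives $T_n-T_{n-1}=\mathcal O(\delta^{n+1})$. Thus $\tilde B=\mathsf B_k+T_k+\mathcal O(\delta^k)$.

Take $G=G[\mathsf B_k]$ and differentiate $\langle G\varepsilon,\varepsilon\rangle$ along (14). By (16), the remaining terms are $\lesssim\delta^k\|\varepsilon\|_0^2+\delta^{-1}|\eta|\,\|\varepsilon\|_0^2+\|\varepsilon\|_1\|\mathcal R\|_{-1}$. Hence

$$\|\varepsilon(t)\|_0^2\lesssim\|\varepsilon(0)\|_0^2+\int_0^t\left(\delta^{k-1}+\|\varepsilon\|_1^3\right)dt'.\tag{17}$$

The $H^1$ norm is controlled by the conservation of $H$. Equation (11) and the orthogonality of $\varepsilon$ give

$$H(u)=H(U)+2\langle E,\varepsilon\rangle+\langle L\varepsilon,\varepsilon\rangle+O(\|\varepsilon\|_1^3).$$

They also give $|dH(U)/dt|\lesssim\delta|\eta|+\delta^k$, because $\langle i\mathcal DU,\mathcal DU\rangle=0$. With (5), this implies

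$$\|\varepsilon(t)\|_1^2\lesssim\|\varepsilon(0)\|_1^2+\delta^k+\int_0^t\left(\delta^k+\delta|\eta|\right)dt'.\tag{18}$$

Fix $\gamma\ge1/3$ and $k\ge4+7\gamma$. Let $\|\varepsilon(0)\|_1\lesssim\delta^{1+3\gamma}$ and $t\le\delta^{-1-\gamma}$. As long as $\|\varepsilon\|_1\le\delta^{1+12\gamma/5}$, the inequalities (17), (13) and (18) yield, in turn,

$$\|\varepsilon\|_0\lesssim\delta^{1+3\gamma},\qquad|\eta|\lesssim\delta^{2+6\gamma},\qquad\|\varepsilon\|_1\lesssim\delta^{1+5\gamma/2}.\tag{19}$$

The last bound improves the assumed one. By continuity, (19) holds throughout the time interval, while $z$ stays in the domain.

### 3.4 The Effective Hamiltonian

Let $\Lambda=-\langle iU,dU\rangle$. Pairing (11) with $dU$ gives $\iota_Zd\Lambda=-dH(U)+\mathcal O(\delta^k)$. Thus $Z$ is Hamiltonian up to $\mathcal O(\delta^k)$.

With $W=U-U_0$ and $\Lambda_0=\sum_j(\mathbf P_j\cdot d\mathbf X_j+N_jd\phi_j)$, one has $\Lambda=\Lambda_0+\Lambda_1-d\langle iU_0,W\rangle$, where

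$$\Lambda_1=-\sum_{j\ne l}\langle iu_j,du_l\rangle-2\langle iW,dU_0\rangle-\langle iW,dW\rangle .$$

The coefficients of $\Lambda_1$ are $\mathcal O(\delta^2)$, and those of $d\Lambda_1$ are $\mathcal O(\delta)$.

Following Moser's proof of the Darboux theorem [19], define $\Xi_s$ by $\iota_{\Xi_s}(d\Lambda_0+s\,d\Lambda_1)=-\Lambda_1$. Its flow from $s=0$ to $s=1$ is a map $\Phi=\mathrm{id}+\mathcal O(\delta^2)$ that respects the symmetries, with $\Phi^*d\Lambda=d\Lambda_0$.

Put $\hat U=U\circ\Phi$ and $h=H(\hat U)$. Since $H'(U_0)=\mathcal O(\delta)$ and $\hat U-U_0=\mathcal O(\delta^2)$, one has $h=H(U_0)+\mathcal O(\delta^3)$. Together with (10) and (19), this proves the first result.

**Result I.** *Let $\mu>0$, $\gamma\ge1/3$, and let $\rho$ be large enough. There are a family $\hat U=U_0+\mathcal O(\delta^2)$ and a Hamiltonian*

$$h=h_0-\sum_{j<l}f(r_{jl})\cos(\phi_j-\phi_l)+\mathcal O(\delta^3),\tag{20}$$

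*invariant under translations, rotations and the common phase shift, with the following property. Suppose that*

$$\|v(0)-\hat U(z_0)\|_1\lesssim\delta^{1+3\gamma},\qquad z_0\in\mathcal Z.\tag{21}$$

*Then, for $0\le t\le\delta^{-1-\gamma}$ and as long as $z(t)\in\mathcal Z$,*

$$\|e^{i\omega t}v(t)-\hat U(z(t))\|_1\lesssim\delta^{1+5\gamma/2}.\tag{22}$$

*Here $|z(0)-z_0|\lesssim\delta^{1+3\gamma}$, and $z(t)$ obeys the canonical equations generated by $h$ with errors $\lesssim\delta^{2+6\gamma}$.*

The natural interaction time is $1/\delta$, and $\gamma$ may be arbitrarily large. For $\gamma=1/3$, the plain superposition (3) satisfies (21).

## 4. BOUND STATES

### 4.1 The Potential Well

For two solitons, put $\mathbf R=\mathbf X_1-\mathbf X_2$, $\mathbf P=(\mathbf P_1-\mathbf P_2)/2$, $\psi=\phi_1-\phi_2$ and $n=(n_1-n_2)/2$. Set $\mathbf P_1+\mathbf P_2=0$ and $n_1+n_2=0$. Rotational invariance reduces (20) to two degrees of freedom, with the angular momentum $\ell=\mathbf R\times\mathbf P$ as a parameter. Introduce

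$$R=\rho+\frac x\kappa,\quad P_R=\delta\sqrt{\frac N2}\,p,\quad \psi=\pi+\theta,\quad n=\delta\sqrt{\frac\mu2}\,a,$$

$$\tau=\delta\sqrt{\frac2\mu}\,t,\qquad\lambda=\frac{2\ell^2}{\kappa N\rho^3\delta^2}.$$

Up to a constant, $h/\delta^2=\mathcal H+O(1/\rho)$ on bounded sets, with all derivatives, where

$$\mathcal H=\tfrac12p^2-\tfrac12a^2+e^{-x}\cos\theta-\lambda x.\tag{23}$$

The equations of motion in $\tau$ are

$$x'=\sqrt\sigma\,\mathcal H_p,\qquad p'=-\sqrt\sigma\,\mathcal H_x,\qquad\theta'=\mathcal H_a,\qquad a'=-\mathcal H_\theta.\tag{24}$$

At $\lambda=0$ they coincide with the 1D equations of Ref. [7]. For small $\sigma$, the phase is a fast pendulum, $\theta''\approx-e^{-x}\sin\theta$, and the distance is slow.

Write the pendulum's energy as $\frac12a^2-e^{-x}\cos\theta=e^{-x}b$, with $b=2m-1$. Librations correspond to $0<m<1$. Their action $I=|\oint a\,d\theta|$ and the time average $\chi$ of $\cos\theta$ are

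$$I=16e^{-x/2}g(m),\qquad g=\mathsf E-(1-m)\mathsf K,\qquad\chi=2\mathsf E/\mathsf K-1.\tag{25}$$

Here $\mathsf K(m)$ and $\mathsf E(m)$ are the complete elliptic integrals, $dg/dm=\mathsf K/2$, and $g(1)=1$. At fixed $I$, the parameter $m$ grows with $x$, and the slow motion has the potential

$$V=-e^{-x}b=-(I/16)^2\,\Psi(m),\qquad\Psi=\frac{2m-1}{g^2},\qquad\frac{d\Psi}{dm}=\frac{2\mathsf E-\mathsf K}{g^3}.\tag{26}$$

The ratio $\mathsf E/\mathsf K$ decreases from 1 to 0. Therefore $\Psi$ rises from $-\infty$ to a single maximum at $m=m_*$, where $2\mathsf E=\mathsf K$, and then falls to $\Psi(1)=1$. Thus *$V$ has a well*.

The mechanism is simple. When the solitons approach, the libration narrows around the repulsive phase $\psi=\pi$. When they recede, it widens, and the phase lingers near the attractive value $\psi=0$.

At $\lambda=0$ and a fixed energy $\mathcal H=\mathcal E<0$, the action is a function of the slow variables:

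$$I(x,p)=16\sqrt{\frac{p^2/2-\mathcal E}{\Psi(m)}},\qquad 2m-1=\left(\tfrac12p^2-\mathcal E\right)e^x.$$

Its only critical point is the minimum at $p=0$, $m=m_*$. The level curves with $I<16\sqrt{-\mathcal E}$ are closed and lie in the libration region. Initial data with $x=0$ belong to such a curve if

$$m\equiv\sin^2\frac\theta2+\frac{a^2}4<1,\qquad\frac{p^2}2<2m-1-g^2(m).\tag{27}$$

### 4.2 Anharmonicity of the Well

Let $2\pi S$ be the area enclosed by a level curve of $I$. For the stability proof, it must be shown that $I(S)$ is not a linear function.

At $\lambda=0$ the system is invariant under

$$(I,S,x,p,\mathcal E)\to(\xi I,\ \xi S,\ x-2\ln\xi,\ \xi p,\ \xi^2\mathcal E).$$

The bottom of the well may therefore be placed at $x=0$, with $I=I_*$. The standard formulas for $d\mathsf K/dm$ and $d\mathsf E/dm$ give, at fixed $I$,

$$b_x=\chi+b,\qquad\chi_x=-(\chi+b)\frac{1+2b\chi+\chi^2}{2(1-b^2)},\qquad V_x=-e^{-x}\chi .$$

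At the bottom, $\chi=0$ and $0<b<1$. With $c=1/[2(1-b^2)]>1/2$, successive differentiation yields

$$\chi_x=-bc,\qquad\chi_{xx}=-bc^2,\qquad\chi_{xxx}=-bc(1-5c+7c^2),$$

$$V_{xx}=bc,\qquad V_{xxx}=bc(c-2),\qquad V_{xxxx}=bc(7c^2-8c+4).$$

The energy of this anharmonic oscillator is $-b+\sqrt{bc}\,S+qS^2+O(S^3)$, where

$$q=\frac{V_{xxxx}}{16V_{xx}}-\frac{5V_{xxx}^2}{48V_{xx}^2}=\frac{4c^2-c-2}{12}.$$

By the scaling, the energy at $I=\xi I_*$ is $-b\xi^2+\sqrt{bc}\,\xi S+qS^2+O(S^3)$. Equating it to $-b$ gives

$$\frac{I}{I_*}=1+\frac{\sqrt{bc}}{2b}S+\frac{(2c-1)(c+1)}{12b}S^2+O(S^3).\tag{28}$$

The coefficient of $S^2$ is positive. As $I(S)$ is analytic, $d^2I/dS^2$ has only isolated zeros in the whole well.

### 4.3 Stability in the Full Equation

Fix data obeying (27). Choose an annulus of closed level curves of $I$ that surrounds the initial point, and on which $d^2I/dS^2\ne0$. Such an annulus persists for nearby data and energies. It also persists for small $\lambda$, with $I$ defined by $p^2/2+V-\lambda x=\mathcal E$.

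Consider the return map of the Hamiltonian $h$ to the section $\theta=0$, $a>0$, at fixed energy and $\ell$. It preserves the area $dx\,dp$. Since $I_p=\oint p\,d\tau$ and $-I_x=\oint(e^{-x}\cos\theta+\lambda)\,d\tau$, it has the form

$$(x,p)\mapsto(x,p)+\sqrt\sigma\,(I_p,-I_x)+O(\sigma)+O(1/\rho),\tag{29}$$

with all derivatives.

Moser's small-twist theorem [20] concerns exact area-preserving maps of an annulus,

$$(\vartheta,S)\mapsto\left(\vartheta+\epsilon[\nu(S)+F_1],\ S+\epsilon F_2\right),\qquad d\nu/dS\ne0,\quad 0<\epsilon\le1 .$$

If $F_1,F_2$ are small in a sufficiently high $C^l$ norm, with a threshold independent of $\epsilon$, there is an invariant curve $\vartheta=\xi+p_1(\xi)$, $S=S_0+p_2(\xi)$. The functions $p_1,p_2$ are small in $C^3$, and the map acts on the curve as a rotation of $\xi$.

In the action-angle variables of $I$, the map (29) has this form, with $\epsilon=\sqrt\sigma$ and $\nu=dI/dS$. The theorem applies if $\sigma$ is small and then $\rho$ is large. The interior of the resulting curve is invariant.

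Put $y=[S-S_0-p_2(\xi)]\,[1+dp_1/d\xi]$, which is positive outside the curve. The coordinates $(\xi,y)$ preserve the area. At $y=0$, the Jacobian matrix of the map is triangular, its determinant is 1, and its $\xi\xi$ entry is 1. Hence

$$y\mapsto y+O(y^2).\tag{30}$$

Now take a solution of Eq. (1) satisfying (21). By Result I, the scaled variables obey the canonical equations with errors $\lesssim\delta^{6\gamma}$ per unit $\tau$, and the time interval is $\tau\lesssim\delta^{-\gamma}$. The parameters of the map vary as follows.

- The quantities $h/\delta^2$, $(n_1+n_2)/\delta$ and $(\mathbf P_1+\mathbf P_2)/\delta$ are conserved by $h$, so they drift by $\lesssim\delta^{5\gamma}$. The last two start, and hence remain, $\lesssim\delta^{3\gamma}$.
- For the midpoint $\mathbf X_c$ of the pair, the canonical equations give $\dot\ell=-\dot{\mathbf X}_c\times(\mathbf P_1+\mathbf P_2)$ and $\dot{\mathbf X}_c=(\mathbf P_1+\mathbf P_2)/2N+\mathcal O(\delta^2)$. Therefore $\ell/\delta$ drifts by $\lesssim\delta^{1+2\gamma}+\delta^{5\gamma}$.

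Consecutive crossings of the section thus follow the map (29), with frozen parameters, up to an error $\Delta\lesssim\delta^{2\gamma+1/3}$. The first crossing lies inside the invariant curve.

Let $y_j$ be the positive part of $y$ at the $j$-th crossing, taken to be zero inside the curve. By (30),

$$y_{j+1}\le y_j+Cy_j^2+C\Delta .$$

Induction gives $y_j\le2Cj\Delta$ as long as $j^2\Delta\ll1$. This condition holds for all $j\lesssim\delta^{-\gamma}$, because $\delta^{-2\gamma}\Delta\lesssim\delta^{1/3}$.

The trajectory therefore stays in an arbitrarily thin neighborhood of the interior of the curve. In particular, it does not leave $\mathcal Z$ if $C_0$ is large enough, so Result I applies on the whole time interval. A finite covering makes the constants uniform on compact sets of data, which proves the second result.

**Result II.** *Let $\mathcal C$ be a compact set of points $(p,\theta,a)$ satisfying (27), with $|\theta|<\pi$. There are positive $\sigma_0,\lambda_0,C$, depending only on $\mathcal C$, with the following property. Take $D=2$ or $3$, a soliton with $0<\sigma<\sigma_0$, any $\gamma\ge1/3$, and any sufficiently large $\rho$. Let $z_0$ describe two solitons at the distance $\rho$, with*

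$$\mathbf P_1+\mathbf P_2=0,\qquad n_1+n_2=0,\qquad(p,\theta,a)\in\mathcal C,\qquad0\le\lambda\le\lambda_0 .$$

*Then every solution of Eq. (1) obeying (21) satisfies (22) for all $0\le t\le\delta^{-1-\gamma}$, with*

$$|R(t)-\rho|\le C/\kappa,\qquad|\psi(t)-\pi|<\pi,\qquad|\ell(t)-\ell(0)|\lesssim\delta^2 .$$

If $\mathcal C$ is close to the set $p=0$, $m=m_*$, the annulus can be chosen small. The constant $C$ is then arbitrarily small, for suitable $\sigma_0$ and $\lambda_0$.

For fixed $\lambda>0$, the pair orbits with the angular velocity $2|\ell|/NR^2+\mathcal O(\delta^2)\sim\delta\rho^{-1/2}$. It completes at least of order $\delta^{-\gamma}\rho^{-1/2}$ revolutions, a number exponentially large in the separation.

## 5. CONCLUDING REMARKS

The simplest input covered by Result II is a pair of identical solitons at rest with a phase shift $\psi_0$. Then $m=\cos^2(\psi_0/2)$, and (27) becomes

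$$\psi_0\ne0,\qquad\cos\psi_0>g^2\!\left(\cos^2\frac{\psi_0}2\right).$$

Tabulated elliptic integrals turn this into $0<|\psi_0|<\psi_c\approx69^\circ$, with the bottom of the well at $|\psi_0|\approx49^\circ$. These numerical values are not used in the proofs. The solitons in this window initially attract each other, yet for small $\sigma$ they neither merge nor separate. A small transverse kick sets the pair in orbit.

The instability found in [2] concerns stationary points with $\sin\psi=0$, and that calculation remains valid. It does not extend to all orbiting BS's. The same potential stably binds the solitons once the phase librates. The equilibrium distance is selected by the conserved action $I$, rather than by the parameters of the medium, so it can be arbitrarily large.

The results have several limitations. The threshold $\sigma_0$ is not evaluated. Stability is proved over finite times, whose length depends on the purity of the input: $\delta^{-4/3}$ for the plain superposition, and any power of $1/\delta$ for sufficiently accurate data. Perpetual stability is not claimed, as radiation beyond all orders in $\delta$ is to be expected. For spinning solitons only the static potential (7), (8) is obtained, since inequality (5) is not available for them. Dissipation and gain are not included.

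In conclusion, the interaction of distant fundamental 2D and 3D solitons is described by an effective Hamiltonian to any order in their overlap. Near the Vakhitov–Kolokolov threshold, this interaction supports stable orbiting molecules of two identical solitons in a uniform, conservative, single-component medium.
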